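\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tr}{Tr}
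\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathbf R}
\newcommand{\Tb}{\overline T}

\begin{document}

\title{Fox determinants and a sharp form of Ribet's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasgupta, Kakde, Silliman, and Wang proved Ribet's lemma for $\GL_2$ without assuming that the residual characters are distinct. We show that whenever an absolutely irreducible representation of any dimension is congruent to a direct sum, the Fox determinant of any $r$ relations among $r+1$ generators lies in the congruence ideal. As an application, we control the first, and not merely the zeroth, Fitting ideals of modules of cocycles. This sharpens the theorem for $\GL_2$, and in all dimensions it gives an optimal lower bound for the length of $\Ext^1$ with no hypothesis on residual multiplicities.
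\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For fifty years, congruences between automorphic forms have been a principal source of lower bounds for class groups and Selmer groups. The algebraic step, which goes back to Ribet \cite{ribet}, starts from an irreducible representation that is congruent to a direct sum $\rho_1\oplus\rho_2$ and produces extensions of $\rho_2$ by $\rho_1$. One would like the group of extensions to be at least as large as the congruence. In this paper, we prove such a bound in every dimension, allowing the residual constituents to repeat arbitrarily. We deduce it from a statement about the determinants that knot theorists use to define twisted Alexander polynomials.

Let $T$ be a reduced complete Noetherian local ring with total ring of fractions $K$, and let $I\subset T$ be a proper ideal. Suppose that $\rho\colon\Gamma\to\GL_n(K)$ is absolutely irreducible over each factor of $K$, that its characteristic polynomials have coefficients in $T$, and that
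\begin{equation}\label{eq:intro}
\det(X-\rho(g))\equiv\det(X-\rho_1(g))\det(X-\rho_2(g))\pmod I
\end{equation}
for representations $\rho_i\colon\Gamma\to\GL_{n_i}(T/I)$. When $n=2$ and the two residual characters are distinct, the argument of Mazur--Wiles \cite{mw} and Wiles \cite{wiles} gives a module $N$ with $\Fitt_0(N)\subset I$ and a class in $H^1(\Gamma,\Hom(\rho_2,\rho_1)\otimes N)$ which is \emph{surjective}, meaning that it comes from no proper submodule of $N$. Urban \cite{urban} and Bella\"iche--Chenevier \cite{bc} extended the method to higher dimensions, for residually multiplicity free representations. Over a discrete valuation ring, one can instead study stable lattices; see \cite{bellaiche,ow1,ow2}. For $n=2$ and general $T$, the hypothesis on the residual characters was removed by Dasgupta, Kakde, Silliman, and Wang \cite{dksw}, who used this to complete the proof of the Brumer--Stark conjecture at the prime $2$. They raise the problem of going beyond $\GL_2$.

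Two difficulties appear once constituents are allowed to repeat. The first is already visible for $n=2$: the zeroth Fitting ideal counts coboundaries along with extensions. Suppose that $T/I=\OO/\varpi^\nu$ for a discrete valuation ring $\OO$, and that the two characters agree modulo $\varpi$ but not modulo $\varpi^2$. The inclusion $\Fitt_0(N)\subset I$ then provides a group of cocycles of length at least $\nu$, but the coboundaries alone have length $\nu-1$. To bound $\Ext^1$ by this route, one needs the first Fitting ideal. The second difficulty is that for $n\geq3$ the expected inclusion of Fitting ideals can fail, even in characteristic zero (see Example \ref{ex:counter}).

We now describe a statement that survives in complete generality. Let $A$ be a $T$-algebra through which $\rho$, $\rho_1$, and $\rho_2$ factor. Choose generators $x_0,\dots,x_r$ of $A$ and any $r$ relations $f_1,\dots,f_r$ among them. Differentiating the $f_i$ with respect to $x_1,\dots,x_r$, and letting $A$ act through $\rho_1$ on the left and $\rho_2$ on the right, we obtain an endomorphism of $\Hom(\rho_2,\rho_1)^r$. We call its determinant a \emph{Fox determinant}. In Section \ref{sec:fox}, we prove the following result over arbitrary commutative rings.

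\begin{introtheorem}[Vanishing]
Under the congruence \eqref{eq:intro}, every Fox determinant is zero in $T/I$.
\end{introtheorem}

Suppose next that $\rho_1=\bigoplus_a\pi_a$ and $\rho_2=\bigoplus_b\pi'_b$, where each summand has absolutely irreducible reduction. Set $h_{ab}=1$ if the reductions of $\pi_a$ and $\pi'_b$ are isomorphic, and $h_{ab}=0$ otherwise. In Section \ref{sec:ext}, we construct finitely generated $T/I$-modules $N_{ab}$ with surjective classes in $H^1(\Gamma,\Hom(\pi'_b,\pi_a)\otimes N_{ab})$, and we prove the next two theorems.

\begin{introtheorem}[Fitting ideals]
We have
\[
\prod_{a,b}\Fitt_{h_{ab}}(N_{ab})\subset I
\]
in each of the following cases:
\begin{enumerate}
\item each of $\rho_1$ and $\rho_2$ is residually multiplicity free (they may share constituents);
\item the multiplicities are arbitrary, and $T/I$ is isomorphic to the quotient of some commutative ring by an integrally closed ideal.
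\end{enumerate}
\end{introtheorem}

The second case includes $\OO/\varpi^\nu$ and the quotient of $\OO[[X_1,\dots,X_d]]$ by a principal ideal; the ideal $I$ itself need not be integrally closed in $T$. For two residually equal characters, the first case replaces $\Fitt_0$ by $\Fitt_1$ in \cite[Theorem 1.1]{dksw}.

\begin{introtheorem}[Lengths]
If $T/I\simeq\OO/\varpi^\nu$, then
\[
\len H^1(\Gamma,\Hom(\rho_2,\rho_1))\geq\len(T/I).
\]
\end{introtheorem}

The examples of Section \ref{sec:examples} show that these statements are sharp for the extensions that we construct. That section also contains an application to character varieties of knots.

As in \cite{dksw}, we pass to generic matrices and use Koszul complexes and the cohomology of a parabolic subgroup to express a determinant through matrix invariants. There, the determinant comes from equally many generators and relations. We gain one generator by working over the variety of subspaces stable under $x_0$, and we reach all dimensions by lifting the determinant to a class in hypercohomology.

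Our theorems do not contain those of \cite{dksw}, for two reasons. We assume absolute irreducibility where they assume irreducibility; this is necessary for the stronger conclusion (Example \ref{ex:two}). And we treat only those local conditions that pass to sums and subquotients (Remark \ref{rmk:local}), not the finer conditions of \cite[Theorem 2.1]{dksw}.

\section{Fox determinants of congruences}\label{sec:fox}

In this section, we define Fox determinants and prove the vanishing theorem. No finiteness or reducedness hypotheses on the coefficient rings are needed.

\subsection{Congruences}

Let $T\subset K$ be commutative rings and let $\Tb$ be a commutative $T$-algebra, such as $T/I$. Fix $n_1,n_2\geq1$ and let $n=n_1+n_2$.

\begin{definition}\label{def:congruence}
A \emph{congruence} consists of an associative $T$-algebra $A$ and $T$-algebra homomorphisms $\rho\colon A\to\Mat_n(K)$ and $\rho_i\colon A\to\Mat_{n_i}(\Tb)$, for $i=1,2$, such that:
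\begin{enumerate}
\item for every homomorphism from $K$ to an algebraically closed field $L$, the resulting representation of $A$ on $L^n$ has no stable $L$-subspace other than $0$ and $L^n$;
\item for every $x\in A$, the polynomial $\det(X-\rho(x))$ lies in $T[X]$, and its image in $\Tb[X]$ is $\det(X-\rho_1(x))\det(X-\rho_2(x))$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:amitsur}
By Amitsur's formula \cite{amitsur}, the coefficients of the characteristic polynomial of $\sum t_jx_j$ are universal integer polynomials in the scalars $t_j$ and the coefficients of the characteristic polynomials of words in the $x_j$. It therefore suffices to check (2) on a multiplicatively closed set spanning $A$ over $T$. In particular, \eqref{eq:intro} gives a congruence with $A=T[\Gamma]$. It also follows that a congruence remains one after adjoining polynomial variables to $T$, $K$, $\Tb$, and $A$.
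\end{remark}

\subsection{Fox determinants}\label{sec:def}

Let $H$ be the $\Tb$-module of $n_1\times n_2$ matrices. A \emph{derivation} is a $T$-linear map $d$ with values in $H$ such that
\[
d(xy)=\rho_1(x)\,d(y)+d(x)\,\rho_2(y).
\]
Equivalently, $\left(\begin{smallmatrix}\rho_1&d\\0&\rho_2\end{smallmatrix}\right)$ is a homomorphism. On a free algebra, a derivation is thus determined by its values on the generators, and these values are arbitrary.

\begin{definition}\label{def:fox}
Let $T\langle x_0,\dots,x_r\rangle\to A$ be a surjection, and let $f_1,\dots,f_r$ lie in its kernel. For $h\in H^r$, let $d_h$ be the derivation of the free algebra with $d_hx_0=0$ and $d_hx_j=h_j$ for $1\leq j\leq r$. The \emph{Fox determinant} $\Delta(f_1,\dots,f_r)\in\Tb$ is the determinant of the endomorphism
\[
H^r\to H^r,\qquad h\mapsto(d_hf_1,\dots,d_hf_r).
\]
\end{definition}

The $f_i$ are not required to generate the kernel.

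For two characters $\chi,\chi'\colon A\to\Tb$, we write $\Omega(\chi,\chi')$ for the universal $\Tb$-module receiving a $T$-linear map $d$ from $A$ with $d(xy)=\chi(x)\,dy+\chi'(y)\,dx$. Suppose that $A=T\langle x_1,\dots,x_m\rangle/J$. For $f$ in the free algebra, let $\nabla f\in\Tb^m$ be the vector of coefficients of $dx_1,\dots,dx_m$ obtained by expanding $df$ with this rule. Then
\begin{equation}\label{eq:omega}
\Omega(\chi,\chi')=\Tb^m/\langle\nabla f: f\in J\rangle .
\end{equation}
Recall that $\Fitt_j$ of such a module is generated by the minors of size $m-j$ of its matrix of relations.

\subsection{Generic matrices}

Fix $r\geq0$ and $\ell\geq1$. Let $R$ be the polynomial ring over $\ZZ$ in the entries of $n\times n$ matrices $X_0,\dots,X_r$ and in variables $c_{i,w}$, where $1\leq i\leq r$ and $w$ runs through the words of length at most $\ell$ in $r+1$ letters, including the empty word. Set
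\[
F_i=\sum_w c_{i,w}\,w(X_0,\dots,X_r)\in\Mat_n(R).
\]
The group scheme $G=\GL_n$ over $\ZZ$ acts on $R$ by conjugating the $X_j$ and fixing the $c_{i,w}$.

Let $W$ be the $G$-module of linear forms on $\Mat_n^r$. Evaluation at $(F_1,\dots,F_r)$ is a $G$-linear map $\varphi\colon W\to R$. Let $\mathfrak f\subset R$ be the ideal generated by its image, and let $\KK=R\otimes\bigwedge^\bullet W$ be its Koszul complex. We place Koszul complexes in cohomological degrees $\leq0$, so that $H^0(\KK)=R/\mathfrak f$.

Cohomology of group schemes means rational cohomology, as in \cite{jantzen}, and $\HH$ denotes hypercohomology. We use the following theorem of Donkin \cite{donkin}; see also \cite{dcp}. Its first assertion follows from the existence of a good filtration in each degree, by \cite[II.4.13 and B.9]{jantzen}.

\begin{theorem}[Donkin]\label{thm:donkin}
Let $B$ be the coordinate ring over $\ZZ$ of a finite product of copies of $\Mat_n$, with $G$ acting by conjugation. Then $H^i(G,B)=0$ for $i>0$, and the ring $B^G$ is generated by the coefficients of the characteristic polynomials of words in the generic matrices.
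\end{theorem}

The same holds with $\ZZ$ replaced by the ring $\ZZ[c_{i,w}]$, which is a free $\ZZ$-module with trivial action.

Our first lemma is in the spirit of the computation of functions on derived representation schemes in \cite{zhu}. It makes no assumption of exactness on $\KK$.

\begin{lemma}\label{l:bar}
The natural map $R^G\to\HH^0(G,\KK)$ is surjective.
\end{lemma}

\begin{proof}
Give the entries of the $X_j$ degree $1$, give $c_{i,w}$ degree $\ell-|w|$, and give $W$ degree $\ell$. Then $\varphi$ extends to a graded equivariant homomorphism $S=\Sym W\to R$. Let $S_+$ be the augmentation ideal. Antisymmetrization is a graded equivariant map from the Koszul resolution $S\otimes\bigwedge^\bullet W$ of $\ZZ$ to the normalized bar resolution $S\otimes S_+^{\otimes\bullet}$. Both are free resolutions over $S$, so tensoring with $R$ gives a graded equivariant quasi-isomorphism
\[
\KK\longrightarrow\mathcal B:=R\otimes S_+^{\otimes\bullet},
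\]
which is the identity of $R$ in cohomological degree $0$.

The part $\mathcal B_D$ of degree $D$ is a bounded complex, since $R\otimes S_+^{\otimes j}$ has no elements of degree less than $j$. Its terms are direct summands of the $G$-modules $R\otimes S^{\otimes j}$, so they have no higher cohomology by Theorem \ref{thm:donkin}. Hence $\HH^0(G,\mathcal B_D)=H^0(\mathcal B_D^G)$, which is a quotient of $R_D^G$. Finally, $\KK$ is bounded and rational cohomology commutes with direct sums, so $\HH^0(G,\KK)=\bigoplus_D\HH^0(G,\mathcal B_D)$.
\end{proof}

We next mark the generator $X_0$. For an $n\times n$ matrix $X$, let $X^+$ be its upper right $n_1\times n_2$ block. Let $P\subset G$ be the parabolic subgroup defined by $X^+=0$, so that $G/P$ is the Grassmannian of $n_2$-planes. Let
\[
R'=R/(\text{entries of }X_0^+),
\]
a ring with an action of $P$. We write $\ind$ for induction from $P$ to $G$. Recall that $\RR^i\ind$ is the cohomology of the associated sheaf on $G/P$, that it commutes with tensoring by $\ZZ$-flat $G$-modules, and that $\HH^*(P,-)=\HH^*(G,\RR\ind(-))$; see \cite[I.4.5, I.4.8, I.5.12]{jantzen}. The next lemma is an integral form of a classical computation for the Grothendieck--Springer map.

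\begin{lemma}\label{l:free}
We have $\RR^i\ind R'=0$ for $i>0$. The $R$-module $\ind R'$ has a finite basis $s_1,\dots,s_q$ consisting of elements of $(\ind R')^G=(R')^P$.
\end{lemma}

\begin{proof}
The variety of complete flags is a tower of projective bundles both over $\Spec\ZZ$ and over $G/P$. By the projective bundle formula for Hodge cohomology, $H^i(G/P,\Omega^j)$ is a direct summand of the corresponding group for complete flags. It therefore vanishes for $i\neq j$ and is free of finite rank for $i=j$. The action of $G$ on it is trivial, since this is so over $\CC$.

Let $E_0$ be the $P$-module spanned by the entries of $X_0^+$. It is dual to $\operatorname{Lie}G/\operatorname{Lie}P$, so its associated sheaf is $\Omega^1_{G/P}$. The Koszul complex $R\otimes\bigwedge^\bullet E_0$ resolves $R'$, and
\[
\RR^i\ind\big(R\otimes\textstyle\bigwedge^jE_0\big)=R\otimes H^i(G/P,\Omega^j).
\]
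The resulting spectral sequence is concentrated in total degree $0$. Thus the higher derived functors vanish on $R'$, and $\ind R'$ has a finite filtration by equivariant $R$-modules with quotients isomorphic to $R$. Since $H^1(G,R)=0$, invariant generators of these quotients lift successively to invariant elements, and the lifts form a basis.
\end{proof}

Let $\KK'=\KK\otimes_RR'$. Its terms are $R'\otimes\bigwedge^jW$, so Lemma \ref{l:free} gives
\begin{equation}\label{eq:ind}
\RR\ind\KK'\simeq\KK^{\oplus q},\qquad\HH^0(P,\KK')\simeq\HH^0(G,\KK)^{\oplus q}.
\end{equation}
These isomorphisms are induced by the map $\KK^{\oplus q}\to\KK'$ sending $(u_k)$ to $\sum s_ku_k$.

Now let $E\subset W$ be the $P$-submodule spanned by the upper right blocks of the $r$ matrices. There are two $P$-linear maps $E\to R'$: the map $\beta$ given by evaluation at $(X_1,\dots,X_r)$, and the map $\varphi$. Block lower triangular matrices form a subalgebra, so $\varphi(E)$ lies in the ideal $(\beta)$ generated by $\beta(E)$. Choose an $R'$-linear endomorphism $M$ of $R'\otimes E$ with
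\[
\beta\circ M=\varphi .
\]
We do not ask that $M$ be equivariant. Its determinant is the usual generator of a link of complete intersections \cite{ps}, and duality lifts it to an equivariant class. Let $\KK_\beta$ and $\KK_\varphi$ be the Koszul complexes on $R'\otimes E$ for the two maps, and set
\[
\mathcal C=\Hom_{R'}(\KK_\beta,\KK_\varphi).
\]
Evaluation at $1\in\KK_\beta$, followed by the inclusion $\KK_\varphi\subset\KK'$, is a $P$-equivariant map of complexes $\mathcal C\to\KK'$.

\begin{lemma}\label{l:link}
There is a class $\gamma\in\HH^0(P,\mathcal C)$ whose image in $H^0(\KK')=R'/\mathfrak fR'$ is $\det M$.
\end{lemma}

\begin{proof}
The map $\beta$ sends a basis of $E$ to distinct variables of $R'$, so $\KK_\beta$ resolves $R'/(\beta)$. Hence
\[
\Hom_{R'}(\KK_\varphi,\KK_\beta)\longrightarrow\Hom_{R'}(\KK_\varphi,R'/(\beta))
\]
is an equivariant quasi-isomorphism. The natural projection $\KK_\varphi\to R'/(\beta)$ is a $P$-invariant $0$-cocycle on the right. It therefore defines a class in $\HH^0(P,\Hom_{R'}(\KK_\varphi,\KK_\beta))$. After forgetting the action of $P$, this class is represented by any chain map lifting the projection, and $\bigwedge^\bullet M$ is such a map.

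Let $c$ be the rank of $E$. The exterior product identifies each of $\KK_\beta$ and $\KK_\varphi$, equivariantly, with its own image under the duality $\Hom_{R'}(-,R'\otimes\bigwedge^cE[c])$. Taking adjoints thus gives an equivariant isomorphism $\Hom_{R'}(\KK_\varphi,\KK_\beta)\simeq\mathcal C$. Let $\gamma$ be the image of our class. The adjoint of $\bigwedge^\bullet M$ acts in degree $0$ by $\bigwedge^cM=\det M$, as required.
\end{proof}

\subsection{Key property: the vanishing theorem}

Let $Z\subset G/P\times\Spec R$ be the closed subscheme on which the $n_2$-plane is stable under all of $X_0,\dots,X_r$. Its image $Z_0\subset\Spec R$ is closed. The three lemmas combine to give the following universal identity.

\begin{proposition}\label{prop:universal}
There exist $\Phi_1,\dots,\Phi_q\in R^G$ such that
\begin{enumerate}
\item $\det M\equiv\sum_ks_k\Phi_k\pmod{\mathfrak fR'}$;
\item the image of each $\Phi_k$ in $R/\mathfrak f$ is supported on $Z_0$, that is, it becomes zero after localizing at any prime outside $Z_0$.
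\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:ind} and Lemma \ref{l:bar}, the image of $\gamma$ in $\HH^0(P,\KK')$ is represented by $\sum s_k\Phi_k$ for some $\Phi_k\in R^G$. Lemma \ref{l:link} then gives (1).

For (2), consider the commutative square
\[
\begin{array}{ccc}
\HH^0(P,\mathcal C)&\longrightarrow&\HH^0(P,\KK')\\
\downarrow&&\downarrow\\
\RR^0\ind\mathcal C&\longrightarrow&\RR^0\ind\KK'=(R/\mathfrak f)^{\oplus q},
\end{array}
\]
whose vertical maps forget the action of $G$. The bottom map is $R$-linear, and its image contains $(\Phi_1,\dots,\Phi_q)$. It is therefore enough to show that $\RR^0\ind\mathcal C$ is supported on $Z_0$.

Multiplication by an element of $(\beta)$ is null-homotopic on $\KK_\beta$, so each $H^j(\mathcal C)$ is a $P$-equivariant module over $R'/(\beta)$. It defines a quasi-coherent sheaf on $G\times^P\Spec R'/(\beta)=Z$, and the modules $\RR^i\ind H^j(\mathcal C)$ are the higher direct images of this sheaf along $Z\to\Spec R$. They vanish outside $Z_0$. Since $\mathcal C$ is bounded, so does $\RR^0\ind\mathcal C$, by the hypercohomology spectral sequence.
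\end{proof}

\begin{theorem}[Vanishing]\label{thm:vanishing}
Every Fox determinant of a congruence is zero.
\end{theorem}

\begin{proof}
Use the notation of Definition \ref{def:fox}, and take $\ell$ at least as large as the degrees of the $f_i$. Define two homomorphisms
\[
\alpha\colon R\to K,\quad X_j\mapsto\rho(x_j),\qquad\qquad\overline\alpha\colon R\to\Tb,\quad X_j\mapsto\begin{pmatrix}\rho_1(x_j)&0\\0&\rho_2(x_j)\end{pmatrix},
\]
both of which send $c_{i,w}$ to the coefficient of $w$ in $f_i$. Both kill $\mathfrak f$, and $\overline\alpha$ factors through $R'$.

The $x_j$ generate $A$, so by Definition \ref{def:congruence}(1) the image of $\Spec K$ does not meet $Z_0$. Proposition \ref{prop:universal}(2) shows that $\alpha(\Phi_k)$ vanishes in every local ring of $K$, hence is zero. On the other hand, Theorem \ref{thm:donkin} and Definition \ref{def:congruence}(2) show that for every $\Phi\in R^G$, the element $\alpha(\Phi)$ lies in $T$ and maps to $\overline\alpha(\Phi)$. Thus $\overline\alpha(\Phi_k)=0$ for all $k$, and Proposition \ref{prop:universal}(1) gives $\overline\alpha(\det M)=0$.

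It remains to identify this element. Differentiating $\beta\circ M=\varphi$, we see that modulo $(\beta)$ the matrix $M$ is, up to transposition, the Jacobian matrix of the entries of the $F_i^+$ with respect to the entries of $X_1^+,\dots,X_r^+$. If we alter the point $\overline\alpha$ by setting $X_j^+=h_j$ for $j\geq1$, then $F_i^+$ takes the value $d_hf_i$. Hence $\overline\alpha(\det M)=\Delta(f_1,\dots,f_r)$.
\end{proof}

\section{Examples of Fox determinants}\label{sec:examples}

In this section, we illustrate Theorem \ref{thm:vanishing} and test its limits. Throughout, $\OO$ is a complete discrete valuation ring with uniformizer $\varpi$.

\subsection{Two-dimensional representations}

\begin{example}
Let $n=2$ and $f=x_0x_1+x_1x_0-c$ with $c\in T$. Then $\Delta(f)=\rho_1(x_0)+\rho_2(x_0)$ is the image of $\Tr\rho(x_0)$. When $K$ is a field, one sees directly that this trace is zero: the matrix $\rho(x_0)^2$ commutes with both generators and so is scalar, whereas $\rho(x_0)$ is not scalar.
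\end{example}

\begin{example}\label{ex:two}
Let $T=\OO$ and $\Tb=\OO/\varpi^\nu$, and let $A\subset\Mat_2(\OO)$ be generated by the matrices $E_{12}$ and $\varpi^\nu E_{21}$. Both diagonal entries define the same character $\chi\colon A\to\Tb$, and we obtain a congruence with $\rho_1=\rho_2=\chi$. The module $\Omega(\chi,\chi)$ has two generators. Applying Theorem \ref{thm:vanishing} with either one as $x_0$ shows that there are no relations between them. So $\Fitt_1$ is zero, while $\Fitt_2$ is the unit ideal.

If instead $A=\OO[x]/(x^2-\varpi)$ acts on itself and $\Tb=\OO/\varpi$, then $\rho$ is irreducible but not absolutely irreducible. In this case $\Omega(\chi,\chi)$ is cyclic, and $\Fitt_1$ is the unit ideal.
\end{example}

\subsection{Groups of deficiency one}

Let $A=T[\Gamma]$, and let $\Gamma$ act on $H$ by $g\cdot h=\rho_1(g)h\rho_2(g)^{-1}$.

\begin{proposition}\label{prop:wada}
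Suppose that $g_0,\dots,g_r$ generate $\Gamma$ and that $w_1,\dots,w_r$ are relators. For every congruence with $A=T[\Gamma]$, the matrix of Fox derivatives $(\partial w_i/\partial g_j)_{1\leq i,j\leq r}$ acts on $H^r$ with determinant zero.
\end{proposition}

\begin{proof}
Use the $2r+2$ algebra generators $x_j=g_j$ and $y_j=g_j^{-1}$, and the $2r+1$ relations $x_jy_j-1$ and $w_i-1$. We have
\[
d(x_jy_j-1)=\rho_1(g_j)\,dy_j+dx_j\,\rho_2(g_j)^{-1},
\]
so the block corresponding to these relations and to the $dy_j$ is invertible. Its Schur complement is obtained by restricting to the derivations that kill all $x_jy_j-1$. These are the derivations of the group ring of the free group. For them, $g\mapsto dg\,\rho_2(g)^{-1}$ is a cocycle, whose value on $w_i$ is given by the Fox derivatives. The determinant in the statement is therefore a unit times a Fox determinant, and Theorem \ref{thm:vanishing} applies.
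\end{proof}

\begin{example}[Knot groups]
Let $\Gamma$ be a knot group with a Wirtinger presentation of deficiency one and with abelianization $\lambda\colon\Gamma\to\ZZ$. Let $\sigma_1$ and $\sigma_2$ be any complex representations, of dimensions $n_1$ and $n_2$. For the pair $(t^\lambda\sigma_1,\sigma_2)$ over $\CC[t^{\pm1}]$, the determinant $\Delta(t)$ of Proposition \ref{prop:wada} is the numerator of Wada's twisted Alexander invariant \cite{wada} of $\Hom(\sigma_2,\sigma_1)$.

Let $\Spec T$ be the reduced closure of the irreducible characters in the $\GL_n$-character variety. Let $K$ be the product of algebraic closures of the function fields of its components; the generic characters come from irreducible representations over these fields. The characters of $t^\lambda\sigma_1\oplus\sigma_2$ define a curve, on which $\Spec T$ cuts out an ideal $\mathfrak a\subset\CC[t^{\pm1}]$. Taking $\Tb=\CC[t^{\pm1}]/\mathfrak a$, we find that $\Delta(t)\in\mathfrak a$. In other words, $\Delta(t)$ vanishes at each point to order at least the length of the intersection. The link between zeros of Alexander polynomials and reducible representations goes back to Burde \cite{burde} and de Rham \cite{derham}, and Heusener--Porti \cite{hp} treat deformations of $t^\lambda\sigma_1\oplus\sigma_2$ for irreducible $\sigma_i$.
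\end{example}

\subsection{Repeated constituents}\label{sec:repeated}

Let $T$ be a complete Noetherian local domain, let $\Tb=T/I$, and let $0\neq t\in I$. Suppose that $y_1,y_2,\ldots\in\Mat_m(T)$ are finitely many commuting matrices, and that $z$ is a row vector with first entry $1$ such that $zy_j=v_jz$ with $v_j\in T$. Suppose also that there are characters $\chi_1,\dots,\chi_m$ of a polynomial ring over $T$, with values in $\Tb$, such that each polynomial $p$ in the $y_j$ has characteristic polynomial $\prod_i(X-\chi_i(p))$ modulo $I$.

Index the rows and columns of $\Mat_{m+1}(T)$ by $0,\dots,m$, and consider the matrices
\[
\varepsilon=E_{00},\qquad\begin{pmatrix}0&z\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&y_j\end{pmatrix},\qquad tE_{kl}\quad(0\leq k,l\leq m).
\]
We keep the names $z$ and $y_j$ for the second and third. They define an absolutely irreducible representation $\rho$ of a free algebra. Let $\psi$ send $\varepsilon$ to $1$ and the other generators to $0$, and extend $\chi_i$ by zero on $\varepsilon$, $z$, and the $tE_{kl}$. Let $A$ be the image of the free algebra under $(\rho,\psi,\chi_1,\dots,\chi_m)$. Since $\rho$ is block triangular modulo $t$, we obtain a congruence with $\rho_1=\psi$ and $\rho_2=\bigoplus\chi_i$.

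The relations $\varepsilon y_j=0$, $\varepsilon\cdot tE_{kl}=0$ for $k\neq0$, and $tE_{0l}=z\cdot tE_{1l}$ show that $\Omega(\psi,\chi_i)$ is generated by $d\varepsilon$ and $dz$. The relation $zy_j=v_jz$ gives $(\chi_i(y_j)-v_j)\,dz=0$. Therefore
\begin{equation}\label{eq:eigen}
\chi_i(y_j)-v_j\in\Fitt_1\Omega(\psi,\chi_i).
\end{equation}

\begin{example}\label{ex:sharp}
Let $T=\OO$, let $t=\varpi^m$ generate $I$, and let $y$ be $\varpi$ times a cyclic permutation matrix. Its characteristic polynomial is $X^m-\varpi^m$, so we may take $\chi_i(y)=0$ for all $i$, with $z=(1,\dots,1)$ and $v=\varpi$. Modulo $d\varepsilon$, each $\Omega(\psi,\chi_i)$ has length at most $1$. Thus $\Ext^1_{A/IA}(\rho_2,\rho_1)$ has length at most $m$, which is the length of $\Tb$.
\end{example}

\begin{example}\label{ex:counter}
Let $\FF$ be a field, let $T=\FF[[u_1,u_2,v_1,v_2,t]]$, and let $I$ be generated by $t$ and the three quadrics $u_iu_j-v_iv_j$. For $j=1,2$, take
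\[
y_j=\begin{pmatrix}v_j&0\\0&-v_j\end{pmatrix},\qquad\chi_1(y_j)=u_j,\qquad\chi_2(y_j)=-u_j,
\]
and let $z=(1,0)$. For a polynomial $p(Y_1,Y_2)$, both $p(Y)+p(-Y)$ and $p(Y)p(-Y)$ are polynomials in the products $Y_iY_j$, so the characteristic polynomials are congruent as required. By \eqref{eq:eigen}, the ideal $\Fitt_1\Omega(\psi,\chi_1)\cdot\Fitt_1\Omega(\psi,\chi_2)$ contains
\[
(u_1-v_1)(u_2+v_2)=u_1v_2-u_2v_1\in\Tb .
\]
This element is nonzero, as it is not a linear combination of the three quadrics. So the product of the Fitting ideals is nonzero, although every Fox determinant vanishes.
\end{example}

\section{Extensions from Fox determinants}\label{sec:ext}

We now return to Ribet's method and prove the remaining two theorems of the introduction.

\subsection{Definitions}\label{sec:setup}

Let $T$ be a reduced complete Noetherian local ring with residue field $\FF$ and total ring of fractions $K$. Let $I$ be a proper ideal and let $\Tb=T/I$. Let $\Gamma$ be a topological group, and let $\rho\colon\Gamma\to\GL_n(K)$ be absolutely irreducible over each factor of $K$, with characteristic polynomials in $T[X]$ and with continuous trace. Let $\pi_1,\dots,\pi_{k_1}$ and $\pi'_1,\dots,\pi'_{k_2}$, where $k_1,k_2\geq1$, be continuous representations on finite free $\Tb$-modules with absolutely irreducible reductions. We assume \eqref{eq:intro} for $\rho_1=\bigoplus\pi_a$ and $\rho_2=\bigoplus\pi'_b$.

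Let $A$ be the image of $T[\Gamma]$ under $(\rho,\rho_1,\rho_2)$. By Burnside's theorem, finitely many matrices $\rho(g_i)$ span $\Mat_n(K)$. The maps $x\mapsto\Tr(\rho(x)\rho(g_i))$, together with $\rho_1$ and $\rho_2$, embed $A$ in a finitely generated $T$-module. So $A$ is finite over $T$, and $\Gamma\to A$ is continuous by the Artin--Rees lemma.

Idempotents therefore lift modulo the radical of $A$. Choose orthogonal primitive idempotents $e_i$, one for each isomorphism class of simple $A$-modules, and set $e=\sum e_i$ and $A'=eAe$. The functor $V\mapsto eV$ is a $T$-linear equivalence from $A$-modules to $A'$-modules. Since the reductions of $\pi_a$ and $\pi'_b$ are absolutely irreducible, it carries these representations to characters
\[
\chi_a,\chi'_b\colon A'\to\Tb .
\]
The character $\chi_a$ takes the value $1$ on exactly one idempotent $e_{i(a)}$ and $0$ on the others. Define $i'(b)$ likewise. Then $h_{ab}=1$ if and only if $i(a)=i'(b)$, in which case $\chi_a$ and $\chi'_b$ have the same reduction.

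\begin{lemma}\label{l:morita}
The algebra $A'$, acting on $\rho(e)K^n$ and through $\bigoplus\chi_a$ and $\bigoplus\chi'_b$, defines a congruence.
\end{lemma}

\begin{proof}
By Remark \ref{rmk:amitsur}, the algebra $A$ defines a congruence. The polynomial $\det(1+(Y-1)\rho(e))$ lies in $T[Y]$ and is a power of $Y$ in each factor of $K$. Its coefficients are thus idempotents of the local ring $T$, so it is a single power of $Y$. Reducing modulo $I$, we find that the exponent is $k_1+k_2$. Hence $\rho(e)K^n$ is free of this rank. The image of $A'$ spans $\rho(e)\Mat_n(K)\rho(e)$ over $K$, which gives Definition \ref{def:congruence}(1). For $x\in A'$, the polynomial $\det(1-Yx)$ is the same on $V$ and on $eV$ for each of our representations $V$, which gives (2).
\end{proof}

Write $\Omega_{ab}=\Omega(\chi_a,\chi'_b)$, formed for the algebra $A'$.

\begin{definition}
We set $N_{ab}=\Omega_{ab}$ if $h_{ab}=1$, and $N_{ab}=\Omega_{ab}/\Tb\,de_{i(a)}$ if $h_{ab}=0$.
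\end{definition}

When $h_{ab}=0$, the derivation $\chi_a-\chi'_b$ defines a linear form on $\Omega_{ab}$ taking $de_{i(a)}$ to $1$, so $\Omega_{ab}\simeq N_{ab}\oplus\Tb$. In both cases, therefore,
\begin{equation}\label{eq:shift}
\Fitt_{h_{ab}}(N_{ab})=\Fitt_1(\Omega_{ab})\quad\text{as ideals of }\Tb .
\end{equation}

Let $A'$ act on $N_{ab}\oplus\Tb$ by $x\cdot(v,c)=(\chi_a(x)v+c\,dx,\ \chi'_b(x)c)$. Under the equivalence above, this module corresponds to an extension of finitely generated $A/IA$-modules
\[
0\to\pi_a\otimes N_{ab}\to V_{ab}\to\pi'_b\to0 .
\]
It splits over $\Tb$, and so defines a continuous class $\kappa_{ab}\in H^1(\Gamma,\Hom(\pi'_b,\pi_a)\otimes N_{ab})$.

\begin{lemma}
The class $\kappa_{ab}$ is surjective.
\end{lemma}

\begin{proof}
If it came from a proper submodule, then its pushout along some surjection $\phi\colon N_{ab}\to\FF$ would split. The derivation $\phi\circ d$ would then equal $c(\chi_a-\chi'_b)$ for some $c\in\FF$. If $h_{ab}=1$, this is zero. If $h_{ab}=0$, evaluation at $e_{i(a)}$ gives $c=0$. In either case $\phi\circ d=0$, which is impossible because the $dx$ generate $N_{ab}$.
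\end{proof}

\subsection{Products of Fitting ideals}

\begin{theorem}[Fitting ideals]\label{thm:fitting}
Assume one of the following.
\begin{enumerate}
\item The reductions of the $\pi_a$ are pairwise non-isomorphic, and so are the reductions of the $\pi'_b$.
\item There is an isomorphism $\Tb\simeq\Lambda/\mathfrak a$, where $\mathfrak a$ is an integrally closed ideal of a commutative ring $\Lambda$.
\end{enumerate}
Then $\prod_{a,b}\Fitt_{h_{ab}}(N_{ab})\subset I$, where the Fitting ideals are taken over $T$.
\end{theorem}

\begin{proof}
Fitting ideals commute with base change, so by \eqref{eq:shift} we must show that $\prod\Fitt_1(\Omega_{ab})=0$ in $\Tb$. Write $A'=T\langle x_1,\dots,x_m\rangle/J$, and let $\nabla_{ab}$ be the operator of \S\ref{sec:def} for the pair $(\chi_a,\chi'_b)$.

Let $Y$ be a finite set of variables, let $\mu\in T[Y]\langle x_1,\dots,x_m\rangle$, and let $f_1,\dots,f_{m-1}\in J[Y]$. Adjoin to our generators of $A'[Y]$ a generator $x_0$ with the same image as $\mu$. Since $\rho_1$ and $\rho_2$ have become sums of characters, the Fox determinant of the relations $\mu-x_0,f_1,\dots,f_{m-1}$ is a product over the pairs $(a,b)$. By Lemma \ref{l:morita}, Remark \ref{rmk:amitsur}, and Theorem \ref{thm:vanishing},
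\begin{equation}\label{eq:product}
\prod_{a,b}\det(\nabla_{ab}\,\mu,\ \nabla_{ab}f_1,\ \dots,\ \nabla_{ab}f_{m-1})=0\quad\text{in }\Tb[Y].
\end{equation}

We first treat case (2). Choose finitely many $\phi_u\in J$ such that, for every pair $(a,b)$, the vectors $\nabla_{ab}\phi_u$ generate the relations in \eqref{eq:omega}. Take $\mu=\sum_jY_jx_j$ and $f_l=\sum_uY_{lu}\phi_u$ with independent variables. By multilinearity, the coefficients of the $(a,b)$ factor of \eqref{eq:product} generate $\Fitt_1(\Omega_{ab})$. Lift each factor to $\Lambda[Y]$. The product of the lifts has coefficients in $\mathfrak a$. By the Dedekind--Mertens formula \cite[\S1.7]{sh}, the product of the content ideals of finitely many polynomials is integral over the content ideal of their product. Hence the product of the content ideals of the lifts lies in $\mathfrak a$, as desired.

We now treat case (1). The ideal $\Fitt_1(\Omega_{ab})$ is generated by elements
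\[
\delta_{ab}=\det(\nabla_{ab}\,\mu^{ab},\ \nabla_{ab}f^{ab}_1,\ \dots,\ \nabla_{ab}f^{ab}_{m-1}),
\]
where $\mu^{ab}$ is one of the $x_j$ and $f^{ab}_l\in J$. Fix one such element for each pair; we must show that $\prod\delta_{ab}=0$.

Lift each $e_i$ to an element $\tilde e_i$ of the free algebra, and let $\hat e_i=3\tilde e_i^2-2\tilde e_i^3$, which is another lift. If $h_{ab}=1$, then $\chi_a(e_i)=\chi'_b(e_i)\in\{0,1\}$ for every $i$. The derivative of $3X^2-2X^3$ vanishes at $0$ and $1$, so $\nabla_{ab}\hat e_i=0$ for such pairs. Set
\[
f_l=\sum_{a,b}\hat e_{i(a)}\,f^{ab}_l\,\hat e_{i'(b)},\qquad\mu=\sum_iY_i\hat e_i+\sum_{h_{ab}=1}\hat e_{i(a)}\,\mu^{ab}\,\hat e_{i(a)}.
\]
For $f\in J$ we have $\nabla_{ab}(xfy)=\chi_a(x)\chi'_b(y)\nabla_{ab}f$. By hypothesis, the maps $a\mapsto i(a)$ and $b\mapsto i'(b)$ are injective. Hence $\nabla_{ab}f_l=\nabla_{ab}f^{ab}_l$ for all pairs. If $h_{ab}=1$, then also $\nabla_{ab}\,\mu=\nabla_{ab}\,\mu^{ab}$, and the $(a,b)$ factor of \eqref{eq:product} is $\delta_{ab}$.

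Suppose that $h_{ab}=0$. Let $\epsilon$ be the linear form on $\Tb^m$ with $\epsilon(\nabla_{ab}x)=\chi_a(x)-\chi'_b(x)$ for all $x$ in the free algebra. It is surjective, so its kernel is a direct summand of rank $m-1$, and this kernel contains all the $\nabla_{ab}f_l$. The linear form $v\mapsto\det(v,\nabla_{ab}f_1,\dots,\nabla_{ab}f_{m-1})$ therefore vanishes on $\ker\epsilon$, and equals $c_{ab}\epsilon$ for some $c_{ab}\in\Tb$. In particular, $\delta_{ab}$ is a multiple of $c_{ab}$. The $(a,b)$ factor of \eqref{eq:product} is $c_{ab}$ times
\[
\chi_a(\mu)-\chi'_b(\mu)=Y_{i(a)}-Y_{i'(b)}+(\text{an element of }\Tb),
\]
which is not a zero divisor. Cancelling these linear polynomials from \eqref{eq:product} gives
\[
\prod_{h_{ab}=1}\delta_{ab}\prod_{h_{ab}=0}c_{ab}=0,
\]
and so $\prod\delta_{ab}=0$.
\end{proof}

\subsection{Lengths of extension groups}

Since $\Tb[\Gamma]$ surjects onto $A/IA$, the group $\Ext^1_{A/IA}(\rho_2,\rho_1)$ embeds in the continuous cohomology group $H^1(\Gamma,\Hom(\rho_2,\rho_1))$. The last theorem of the introduction is thus a consequence of the following.

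\begin{theorem}[Lengths]\label{thm:length}
If $T/I\simeq\OO/\varpi^\nu$ for a discrete valuation ring $\OO$, then
\[
\len\Ext^1_{A/IA}(\rho_2,\rho_1)=\sum_{a,b}\len\Ext^1_{A/IA}(\pi'_b,\pi_a)\geq\nu .
\]
\end{theorem}

\begin{proof}
Write $\Omega_{ab}\simeq\bigoplus_j\OO/\varpi^{\nu_j}$ with $\nu_1\geq\nu_2\geq\cdots$, and let $\ell_{ab}=\sum_{j\geq2}\nu_j$. Then $\Fitt_1(\Omega_{ab})=\varpi^{\ell_{ab}}\Tb$. Theorem \ref{thm:fitting}(2) and \eqref{eq:shift} give $\sum\ell_{ab}\geq\nu$. On the other hand,
\[
\Ext^1_{A/IA}(\pi'_b,\pi_a)\simeq\Ext^1_{A'/IA'}(\chi'_b,\chi_a)\simeq\Hom(\Omega_{ab},\Tb)\big/\Tb\,(\chi_a-\chi'_b).
\]
The module $\Hom(\Omega_{ab},\Tb)$ is isomorphic to $\Omega_{ab}$, and a cyclic submodule of it has length at most $\nu_1$. So the quotient has length at least $\ell_{ab}$.
\end{proof}

\begin{remark}
The theorem measures the total congruence, which can be much larger than the congruence on any one factor of $K$. For instance, let $T=\OO[X]/\prod_{i=1}^\nu(X-\varpi u_i)$ for distinct units $u_i$, and let $I=(X)$. Then $T/I=\OO/\varpi^\nu$, although $I$ generates the maximal ideal in each factor of the normalization of $T$.
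\end{remark}

\begin{remark}
If $\FF$ has more than two elements, the algebras of Example \ref{ex:two} and \S\ref{sec:repeated} are spanned by their units, so they arise from the group $\Gamma=A^\times$. Thus Example \ref{ex:two} shows that $\Fitt_1$ cannot be replaced by $\Fitt_2$. Example \ref{ex:sharp} shows that equality can hold in Theorem \ref{thm:length}, with a constituent of any multiplicity. Example \ref{ex:counter} shows that the conclusion of Theorem \ref{thm:fitting} can fail when neither hypothesis holds.
\end{remark}

\begin{remark}\label{rmk:local}
Every finitely generated $A$-module is a subquotient of a finite direct sum of copies of $\rho(A)$, $\rho_1$, and $\rho_2$, where $\rho(A)$ is a stable lattice in $\rho^{\oplus n}$. Our extensions therefore satisfy every condition that holds for these three modules and passes to finite direct sums and subquotients, such as being unramified at a given place. Theorem \ref{thm:length} then bounds the corresponding Selmer group.
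\end{remark}

The local conditions of \cite[Theorem 2.1]{dksw}, which include chosen trivializations of the cocycle on decomposition groups, are not of this kind. We therefore ask:

\begin{question}
Suppose that $\rho$ has stable subspaces, with prescribed characteristic polynomials modulo $I$, on a family of subgroups of $\Gamma$. Is there a version of Theorem \ref{thm:vanishing} for cocycles that are trivialized on these subgroups?
\end{question}

\end{document}
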